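# Holding the Key: Auctions with Limited Commitment and General Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of one object faces $n$ bidders with independent private values and can commit only to the current period's mechanism. When she is patient and confined to reserve prices, an immediate efficient auction is known to be optimal with three or more bidders. We show that this fails under general mechanisms. For every $n\ge2$ and every regular distribution with a binding Myerson reserve, the seller beats the efficient auction by a margin independent of the discount factor. In the patient limit she falls short of the commitment revenue, and the share of the commitment gain she retains is of exact order $1/n$. The gain comes from deferred sales whose terms can be retrieved only with every bidder's cooperation. If messages are public, the share decays faster than exponentially.

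*Keywords:* auctions, limited commitment, Coase conjecture, mechanism design
*JEL classification:* C73, D44, D82

## 1 Introduction

A reserve price raises revenue because the seller threatens to keep the object when bids are low. Once bids turn out to be low, however, she would rather sell. Houses and paintings that fail at auction soon return to the market, and a bidder who expects this has little reason to meet today's reserve.

Liu, Mierendorff, Shi, and Zhong (2019) show how damaging this can be. Their seller runs a second-price auction in each period of an infinite horizon and chooses its reserve price. With three or more bidders and a well-behaved distribution, such as the uniform, her best symmetric equilibrium earns no more in the patient limit than an immediate efficient auction. Their analysis leaves general mechanisms open. In this paper, we take up that problem and address three questions. Does the efficient auction remain optimal when the seller is free to design each period's mechanism? If not, how much of the gain from commitment can she recover? And which feature of a mechanism makes the difference?

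Our first main result answers the first question negatively. For any number $n\geq 2$ of bidders, the efficient auction is optimal without commitment only if it is optimal with commitment.

The seller's instrument is a *sealed sale*. When all bids are low, the opening auction sometimes sells at once at a low price. Otherwise it defers the sale, and the winner will pay a price close to his value. The mechanism publishes the terms of a deferred sale in encrypted form, using keys supplied by the bidders. If the seller waits as promised, the bidders submit their keys to a later mechanism, which completes the sale. If she reneges, they discard their keys, and she must pay information rents to screen them afresh. The threat of losing this information makes waiting credible.

Our second main result measures the gain. Normalize the revenue of the efficient auction to zero and that of Myerson's (1981) optimal auction to one. A patient seller's best equilibrium revenue is strictly between zero and one, and it is of order $1/n$. For uniform values it lies between $(1/e-o(1))/n$ and $(4+o(1))/n$. The upper bound covers all equilibria, including asymmetric ones and ones with correlated beliefs, and it requires no revelation principle.

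Finally, we consider mechanisms that disclose information about each bidder separately. These include all mechanisms with public messages. With them, the seller's share decays faster than any exponential. If values are bounded away from zero, it is exactly zero once there are enough bidders.

**Related Literature.** This paper belongs to the literature on the Coase conjecture (Gul, Sonnenschein, and Wilson, 1986; Ausubel and Deneckere, 1989) and its version for auctions. McAfee and Vincent (1997) show that sequential reserve prices lose their value when bidders' values are bounded away from the seller's. Liu et al. (2019) and Liu, Mierendorff, and Shi (2025) also study sequential reserve prices. Skreta (2015) finds reserve prices optimal within a larger class of mechanisms over a finite horizon.

We use the mechanisms of Bester and Strausz (2007) and Doval and Skreta (2022), which have confidential inputs and public outputs. With one agent, Doval and Skreta (2022) show that past messages can be ignored. With one buyer and two values, Doval and Skreta (2024) find that such mechanisms do no better than posted prices. Our construction relies on past messages, and it needs a second bidder. Lomys and Yamashita (2022) and Brzustowski, Georgiadis-Harris, and Szentes (2023) overturn the Coase conjecture for one buyer through a mediator or a smart contract that stores his report. We borrow from them the pattern of an early discount followed by a high price. Here no device outlives a period, values are continuous, and the seller can always fall back on competition among the bidders.

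Two techniques come from Ekmekci, Maestri, and Wei (2024), who study the ratchet effect with a continuum of agents. They punish a reneging principal by having the agents withhold information. They also derive a necessary condition by adding her constraints over time and changing the order of summation. Our seal combines standard tools: secret sharing (Shamir, 1979), one-time authentication (Wegman and Carter, 1981), and detection of additive tampering (Cramer et al., 2008). We secure participation through divide-and-conquer payments, as in Segal (2003).

## 2 Model

### 2.1 Players, Values, and Payoffs

A seller (she) owns one object, which is worth nothing to her. There are $n\ge2$ bidders (he). Their private values $v_1,\dots,v_n$ are drawn once and independently from a distribution $F$ on $[a,1]$, where $0\le a<1$. Let $v_{(1)}\ge v_{(2)}$ be the two highest values. Periods are $t=0,1,\dots$, payoffs are quasilinear, and everyone has discount factor $\delta\in(0,1)$. The game ends at the date of sale $\tau\le\infty$, and $\delta^\infty=0$.

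**Assumption 1.** $F$ has a continuous positive density $f$ on $[a,1]$. The virtual value $\varphi(v)=v-(1-F(v))/f(v)$ is strictly increasing, vanishes at some $r\in(a,1)$, and has a positive derivative at $r$.

The efficient auction and Myerson's auction yield
$$\Pi^E=\mathbb E[v_{(2)}]=\mathbb E[\varphi(v_{(1)})],\qquad \Pi^M=\mathbb E[\varphi(v_{(1)})^+].$$
We call $\Delta_n=\Pi^M-\Pi^E>0$ the *commitment gain*. The assumption $r>a$ excludes only the case $\Delta_n=0$, and it is automatic when $a=0$. The derivative at $r$ is used only for asymptotics in $n$.

### 2.2 The Selling Environment

A *mechanism* gives each bidder a finite set of messages and maps message profiles to lotteries over finitely many outcomes. An outcome specifies a winner or no sale, a payment of either sign for each bidder, and a signal. Every bidder can abstain, in which case he neither wins nor has any transfer in that period. Messages are confidential and outcomes are public.

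In each period the seller publicly offers a mechanism from a *catalog* $\mathcal C$, and the bidders send their messages simultaneously. A catalog is any finite set of mechanisms containing the *idle* mechanism, in which everyone must abstain.

**Remark 1.** If literally every game form were available, the seller could offer one that has no equilibrium. Catalogs avoid this problem without favoring any format. Our results hold for all *sufficiently rich* catalogs, meaning all those that contain a certain finite set of mechanisms. The bounds do not depend on what else the catalog contains.

### 2.3 Equilibrium and the Seller's Problem

An *equilibrium* is a perfect Bayesian equilibrium. Each player holds beliefs about the values and past messages of the other bidders, and strategies are optimal at every information set. Beliefs start from the prior and are unaffected by the seller's offers. They are updated by Bayes' rule after each outcome to which the player assigned positive probability.

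We also need the game whose prior is $F_r=F/F(r)$ on $[a,r]$. In that game we still require optimal strategies for all values in $[a,1]$.

**Theorem 1.** *For every catalog and every $\delta$, the games with priors $F$ and $F_r$ each have an equilibrium.*

Let $\Pi^*(\delta,\mathcal C)$ be the supremum of the seller's equilibrium revenues under $F$. Her *share* of the commitment gain is $S(\delta,\mathcal C)=(\Pi^*(\delta,\mathcal C)-\Pi^E)/\Delta_n$. Ordering catalogs by inclusion, define
$$\underline S_n=\liminf_{\delta\to1}\liminf_{\mathcal C}S(\delta,\mathcal C),\qquad \overline S_n=\limsup_{\delta\to1}\limsup_{\mathcal C}S(\delta,\mathcal C).$$

## 3 Properties of Sealed Sales

Fix $\theta\in(0,1)$, a date $T\ge1$, and a grid $a=z_0<\dots<z_K=1$ containing $r$. Cell $k$ is $[z_k,z_{k+1})$, with the last cell closed. It is *low* if $z_k<r$. Let $G_k$ be the probability that a bidder reporting cell $k$ ranks first when the others are truthful and ties are broken uniformly. Then $F(z_k)^{n-1}<G_k<F(z_{k+1})^{n-1}$. Set
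$$\xi=\frac1{\theta+(1-\theta)\delta^{-T}},\qquad X_k=\begin{cases}\xi G_k&\text{if $k$ is low,}\\ G_k&\text{otherwise.}\end{cases}$$
Let $C$ be the convex piecewise linear function with $C(0)=0$ and slope $z_k$ on $[X_{k-1},X_k]$, where $X_{-1}=0$. For low $k$, define an early and a late price:
$$p_k=\frac{C(\theta X_k)}{\theta X_k},\qquad P_k=\frac{C(X_k)-C(\theta X_k)}{(1-\theta)X_k}\le z_k .$$

A *record* is a pair $(i,k)$ consisting of a bidder and a low cell. Fix a prime $q>nK$ and identify the records with distinct elements of the field $\mathbb F_q$. A *key* is a triple $(\alpha_i,\beta_i,\gamma_i)\in\mathbb F_q^3$. A sealed sale has three phases.

1. **Opening, at date 0.** Each bidder submits a cell and a key. Suppose bidder $i$ ranks first with cell $k$. If $k$ is not low, he buys at $C(X_k)/X_k$. If $k$ is low, he buys at $p_k$ with probability $\theta\xi$. Otherwise the sale is *deferred*, and the mechanism publishes only the *seal*
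$$(s_1,s_2)=(\rho+\alpha,\ \beta\rho+\gamma),$$
where $\rho=(i,k)$ and $(\alpha,\beta,\gamma)$ is the sum of the keys.
2. **Waiting, at dates $1,\dots,T-1$.** The seller is idle.
3. **Closing, at date $T$.** The seller offers the closing mechanism for the published seal. Each bidder submits a key. The mechanism computes their sum $(\alpha',\beta',\gamma')$ and sets $\rho'=s_1-\alpha'$. If $\rho'$ is a record $(i,k)$ and $\beta'\rho'+\gamma'=s_2$, bidder $i$ buys at $P_k$. Otherwise a uniformly drawn bidder buys at price 2.

At the opening and the closing, if some but not all bidders abstain, a random participant gets the object for free. If all abstain, the mechanism announces this. Bidders are meant to report truthfully, draw their keys uniformly, and resubmit the same keys at the closing.

**Lemma 1 (Frontloading of Rents).** *Suppose that a bidder's rivals report truthfully, and that a sale deferred to him is completed at $T$ unless he withdraws. Then it is optimal for him to report truthfully and not to withdraw. Value $a$ earns zero.*

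The seller would like to pay all rents early, since a high late price strengthens her incentive to wait. But if the early price is too low, a bidder will overbid, hope for an early sale, and withdraw if it does not come. Our prices place both the full purchase and the early purchase alone on the same convex tariff $C$, which removes this temptation.

**Lemma 2 (Secrecy and Integrity).** *Suppose that the sale is deferred.*

1. *If all bidders behave as intended, the seller regards their values as independent draws from $F_r$ and learns nothing from the seal. A bidder whose rivals behave as intended holds this belief about their values, whatever he submitted.*
2. *Against such rivals, a bidder with value $v$ who reported $k$ optimally resubmits his key if $v\ge P_k$ and abstains otherwise.*

If the seller reneges and the keys are discarded, she faces a fresh game with prior $F_r$. Her revenue there is at most
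$$M_n=\mathbb E\Big[\max_i\varphi_r(v_i)^+\,\Big|\,v_{(1)}<r\Big],\qquad \varphi_r(v)=v-\frac{F(r)-F(v)}{f(v)}.$$
If she waits, she collects $\bar P$, the expected late price conditional on deferral. To describe it, let $Y$ and $W$ be independent and uniform on $[0,1]$ and $[\theta,1]$, and set
$$L_n(\theta)=\mathbb E\Big[F^{-1}\big(F(r)\,Y^{1/n}W^{1/(n-1)}\big)\Big].$$

**Lemma 3 (Credible Waiting).**

1. *$\bar P$ does not depend on $\delta$ or $T$, and it converges to $L_n(\theta)$ as the mesh of the grid vanishes. For $\theta$ near one, $L_n(\theta)>M_n>0$.*
2. *If $\delta^{T-1}\bar P\ge M_n$, then every catalog containing the opening and closing mechanisms has an equilibrium with at least the revenue of the sealed sale.*

As $\theta\to1$ and the grid becomes fine, the late price approaches the winner's value. No fresh mechanism can extract that much, even with commitment. The seller is therefore willing to wait, and the delay reduces the rents of higher values just as a reserve price would. Together the lemmas give our first main result. Define
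$$b_n=\sup_{\theta\in(0,1)}\frac{(1-\theta)(L_n(\theta)-M_n)}{M_n}>0 .$$

**Theorem 2.** *For every $n\ge2$, $\delta\in(0,1)$ and $\varepsilon>0$, every sufficiently rich catalog has an equilibrium with revenue at least*
$$\Pi^E+\frac{b_n}{1+b_n}\,\Delta_n-\varepsilon .$$
*In particular, $\underline S_n\ge b_n/(1+b_n)>0$.*

For example, take three bidders with values uniform on $[0,1]$. Then $M_3=17/64$ and $(1-\theta)L_3(\theta)=(1-\theta^{3/2})/4$. At $\theta=1/2$ the seller keeps more than 9 percent of the commitment gain. In the model of Liu et al. (2019) she keeps none.

## 4 How Much Can the Seller Gain?

### 4.1 A Heuristic Calculation

Write
$$\lambda=\frac{F(r)}{f(r)},\qquad \omega=\frac{\lambda}{r}=\frac{F(r)}{1-F(r)},$$
where the last equality uses $\varphi(r)=0$. Suppose that $n$ is large and all values are below $r$. The highest value is then close to $r$, and the second highest is about $\lambda/n$ lower. Waiting earns the seller at most the highest value, while a new auction earns her the second highest at once. She should therefore tolerate a discounting loss of at most about $\lambda/(nr)=\omega/n$.

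This is not a proof. The seller might also delay some profitable sales with a large gap between the top two values, in order to make other delays credible. The next theorem shows that doing so cannot change the order of magnitude.

### 4.2 The Formal Result

Choose $\chi\in(0,1/2]$ such that $\varphi(v)>\chi\,\varphi'(r)(v-r)$ for all $v\in(r,1]$. Assumption 1 guarantees that such a $\chi$ exists. If $\varphi$ is convex, we can take $\chi=1/2$.

**Theorem 3.**

1. *For every $n\ge2$, $\ 0<\underline S_n\le\overline S_n<1$.*
2. *The seller's share is of order $1/n$:*
$$\frac{\omega}{e}\le\liminf_{n\to\infty}n\underline S_n\le\limsup_{n\to\infty}n\overline S_n\le\frac{\omega}{\chi(1-\chi)} .$$

Thus a sealed sale with a single closing date achieves a constant fraction of the largest equilibrium gain, uniformly in $n$.

### 4.3 Sketch of Proof

The lower bounds come from Theorem 2. For the upper bounds, we construct a mechanism that sells at once and earns almost $v_{(2)}$ in every continuation equilibrium, whatever the bidders know about one another. The seller must prefer not to offer it, and she can never collect more than the remaining surplus.

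**Lemma 4 (No Reneging).** *Fix $\eta>0$. For every sufficiently rich catalog, every $\delta$, every equilibrium and every $t$,*
$$\mathbb E\big[\mathbf 1_{\{\tau\ge t\}}\big(\delta^{\tau-t}v_{(1)}-v_{(2)}+\eta\big)\big]\ge0. \tag{NR}$$

Adding these constraints over $t$ gives a single inequality in the loss from delay $1-\delta^\tau$. We attach a multiplier to it and maximize the Lagrangian separately at each value profile. This yields an explicit bound in which beliefs and mechanisms no longer appear. The appendix gives the details.

## 5 Discussion

### 5.1 The Role of Shared Secrets

The seal depends on all messages jointly and reveals none of them. To see how much this matters, consider mechanisms without that feature.

**Definition 1.** A mechanism is *separable* if the probability of each no-sale outcome, as a function of the messages, has the product form $\prod_i g_i(m_i)$.

Every mechanism that publishes its messages, as in Bester and Strausz (2001), is separable. So is an auction with bidder-specific reserve prices that announces only that none was met. Define $\overline S^{\,\mathrm{sep}}_n$ like $\overline S_n$, using catalogs of separable mechanisms.

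**Theorem 4.**

1. *$(\overline S^{\,\mathrm{sep}}_n)^{1/n}\to0$ as $n\to\infty$.*
2. *If $a>0$, there is $n_0$, depending only on $a$, such that $\overline S^{\,\mathrm{sep}}_n=0$ for all $n\ge n_0$. For such $n$, $\mathbb E[\delta^\tau]\to1$ uniformly over equilibria as $\delta\to1$ and the separable catalog grows.*

With enough bidders, then, the conclusion of McAfee and Vincent (1997) extends from reserve prices to separable mechanisms and to all their equilibria. The conclusion of Liu et al. (2019) extends up to a superexponentially small error.

### 5.2 The Role of Finite Catalogs

The proof of Theorem 2 uses finiteness only to obtain one equilibrium under $F$ and one under $F_r$. They need not be stationary or satisfy the Coase conjecture. The construction therefore also works in any infinite class of mechanisms that contains ours and in which those two games have equilibria.

The seller's possible deviations include closing early and offering to buy the keys. Neither helps her, because one key is worthless when the other bidders ignore theirs.

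## 6 Concluding Remarks

The optimality of an immediate efficient auction under limited commitment depends on restricting the seller's mechanisms. With general mechanisms she always retains part of the commitment gain, and her share is of order $1/n$. We have not determined the exact share for fixed $n$ or its leading constant. We also leave open whether separable mechanisms yield exactly zero gain for large $n$ when $a=0$.

## A Proofs

### A.1 Proof of Theorem 1

A *node* of the seller is a feasible public history. A node of a bidder is a feasible public history ending in an offer, together with his own past messages. Each period has finitely many nodes.

Perturb the game so that each chosen action is replaced, with probability $\epsilon$, by a uniformly drawn one that the player observes. A *plan* assigns an action to each of a player's nodes. Plans form a compact metric space, and discounting makes expected payoffs continuous in plans and values.

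Following Milgrom and Weber (1985), let each bidder choose a joint distribution of value and plan with the prior as its value marginal. Let the seller choose a distribution over plans. These strategy sets are convex and weakly compact. By independence, payoffs are multilinear and weakly continuous. Glicksberg's fixed point theorem gives a Nash equilibrium, which we write in behavior strategies.

Every node has positive probability. For a bidder's node $g$, let $\Lambda_g^\epsilon$ be the conditional joint law of his value and the message sent at $g$. The probability of a history factors across the bidders' values. Hence, given the public history and all past messages, values are independent with the value marginals of these laws. To the other players, the bidder therefore behaves as if he drew his message at each $g$ from the message marginal of $\Lambda_g^\epsilon$.

Take a sequence $\epsilon\to0$ along which every $\Lambda_g^\epsilon$ converges weakly to some $\Lambda_g$, and along which the seller's mixed actions and all beliefs about past messages converge. Let $Q_g(v,m)$ be the payoff of value $v$ from sending $m$ at $g$ and continuing optimally, against the limit beliefs and action probabilities. It is Lipschitz in $v$. It is also the uniform limit of its perturbed counterparts, since up to an arbitrarily small error it depends continuously on finitely many probabilities.

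Under $\Lambda_g^\epsilon$, the message maximizes the perturbed counterpart with probability at least $1-\epsilon$. So $\Lambda_g$ is concentrated on pairs with $m\in\arg\max Q_g(v,\cdot)$. Define behavior at $g$ by disintegrating $\Lambda_g$. On the exceptional null set of values in $[a,1]$, choose the first maximizer.

Complete the limit beliefs about past messages with independent values, distributed according to the limit value marginals. Offers do not affect these beliefs. Bayes' rule passes to the limit whenever the conditioning event has positive limit probability. In particular, the strategies and beliefs just defined generate the limit action probabilities used to define $Q_g$. Every value chooses a maximizer at every node, so its strategy is optimal by the one-shot deviation principle. The same argument, without values, applies to the seller. ∎

### A.2 Proof of Theorem 2

**Claim 1.** *Under $F$, every equilibrium revenue $\Pi$ satisfies*
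$$\Pi-\Pi^E\le-\mathbb E\big[(1-\delta^\tau)\varphi(v_{(1)})\big]. \tag{1}$$
*Under $F_r$, every equilibrium revenue is at most $M_n$.*

*Proof.* This is Myerson's argument. Bidder $i$'s payoff $U_i(v)$ is a maximum of functions affine in $v$. It is therefore convex, and its derivative is almost everywhere his discounted probability of winning. Integration by parts gives
$$\Pi=\sum_i\mathbb E\big[\delta^\tau\mathbf 1_{\{i\text{ wins}\}}\varphi(v_i)\big]-\sum_iU_i(a). \tag{2}$$
Abstention guarantees $U_i(a)\ge0$, and $\varphi$ is increasing, so (1) follows. Under $F_r$, (2) holds with $\varphi_r$ in place of $\varphi$. ∎

**Proof of Lemma 1.** A report $k$ that is not low gives value $v$ the payoff $vX_k-C(X_k)$. Because $(1-\theta\xi)\delta^T=(1-\theta)\xi$, a low report $k$ without withdrawal gives
$$\theta X_k(v-p_k)+(1-\theta)X_k(v-P_k)=vX_k-C(X_k).$$
With withdrawal it gives $v\theta X_k-C(\theta X_k)$. Abstaining at date 0 gives zero, since a rival then receives the object. Every option thus pays $vx-C(x)$ for some $x\in[0,X_{K-1}]$. If $v$ lies in cell $k$, this concave function is maximized at $x=X_k$. For $v=a$ the maximum is zero. ∎

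**Proof of Lemma 2.** Condition on deferral, all values and reported cells, the record $\rho$, and bidder $i$'s key. A rival's key is still uniform, so $(\alpha,\beta,\gamma)$ is uniform on $\mathbb F_q^3$. Hence so is $(s_1,s_2,\beta)$. The seal therefore tells neither bidder $i$ nor the seller anything about values, reports or the record. Deferral has the same probability at all profiles of low reports and probability zero at other profiles. This proves part 1. Note also that $\beta$ remains uniform given $i$'s information and $\rho$.

For part 2, let $\pi$ be the probability that the record names $i$. Resubmitting his key gives him $\pi(v-P_k)$, and abstaining gives zero. Suppose that he instead adds $(d_1,d_2,d_3)$ to his key. Whenever the check fails, he earns $(v-2)/n\le-1/n$ in expectation.

If $d_1=0$, then $\rho'=\rho$. Either the recorded sale is executed or the check fails, so he earns at most $\pi(v-P_k)^+$.

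If $d_1\ne0$, then $\rho'=\rho-d_1$, and passing the check requires
$$\beta d_1=d_2(\rho-d_1)+d_3.$$
This has probability $1/q$. He earns at most $1/q-(1-1/q)/n$, which is nonpositive because $q\ge n+1$. ∎

**Proof of Lemma 3.** *Part 1.* For low $k$,
$$P_k=\frac1{1-\theta}\int_\theta^1C'(\xi wG_k)\,dw .$$
For low $j$ and $g\in(G_{j-1},G_j)$, with $G_{-1}=0$, we have $C'(\xi g)=z_j$. This does not depend on $\xi$, and it is within one mesh of $F^{-1}(g^{1/(n-1)})$. Also, $G_k-F(v)^{n-1}\to0$ uniformly over $v$ in cell $k$ as the mesh vanishes. Hence, uniformly over such $v$,
$$P_k-\mathbb E\big[F^{-1}(F(v)W^{1/(n-1)})\big]\to0.$$
Given deferral, the recorded cell contains $v_{(1)}$, and $F(v_{(1)})$ is distributed as $F(r)Y^{1/n}$. So $\bar P\to L_n(\theta)$.

As $\theta\to1$, $L_n(\theta)\to\mathbb E[v_{(1)}\mid v_{(1)}<r]$. This exceeds $M_n$ because $\varphi_r(v)^+<v$ on $(a,r)$. Finally, $M_n>0$ because $\varphi_r$ is continuous and $\varphi_r(r)=r$.

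*Part 2.* Take equilibria $\sigma$ and $\sigma^r$ of the games with priors $F$ and $F_r$. If $\sigma$ earns at least as much as the sealed sale, we are done. Otherwise specify play as follows.

- The seller follows the three phases. Bidders report truthfully and draw uniform keys at the opening. At the closing they follow Lemma 2.
- If the seller deviates at date 0, play follows $\sigma$, with the deviating offer treated as her first move.
- If she first deviates at a date in $\{1,\dots,T\}$, play follows $\sigma^r$ in the same way. All earlier history, including keys and seal, is ignored.
- If all bidders abstain at the opening or the closing, $\sigma$ starts in the next period with beliefs about values reset to the prior. Every player assigns this event probability zero, even after abstaining himself.

After a deviation by the seller, beliefs about values and subsequent messages are those of the equilibrium being played. Conditional on values, beliefs about earlier messages stay as they were. By part 1 of Lemma 2, $\sigma^r$ starts from the correct beliefs. Bayes' rule continues to hold because subsequent play ignores earlier messages. For the same reason, no player can gain by conditioning on them. So these continuations are sequentially rational, including for a bidder with a value above $r$ who reported a low cell.

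Truthful bidders have $v\ge z_k\ge P_k$ and resubmit their keys. By Lemma 2, a bidder's best option at the closing is either to complete the recorded sale or to withdraw. Lemma 1 then makes his behavior at date 0 optimal, and he is indifferent among keys.

At date $t\in\{1,\dots,T\}$ the seller's continuation payoff is $\delta^{T-t}\bar P\ge M_n$. A deviation earns at most her payoff in $\sigma^r$, which is at most $M_n$ by Claim 1. At date 0 a deviation earns at most her payoff in $\sigma$, which is below that of the sealed sale. ∎

**Proof of Theorem 2.** Choose $\theta$ with $L_n(\theta)>M_n$ that nearly attains $b_n$. Take a grid fine enough that $\bar P>M_n$. Let $T\ge1$ be the largest integer with $\delta^{T-1}\bar P\ge M_n$. Then $\delta^{-T}>\bar P/M_n$, so
$$\frac1\xi>1+\frac{(1-\theta)(\bar P-M_n)}{M_n}.$$
By Lemma 1, formula (2) applies to the sealed sale with $U_i(a)=0$. Its revenue is
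$$n\sum_kX_k\int_{z_k}^{z_{k+1}}\varphi\,dF=\Pi^M-\xi\Delta_n+o(1)=\Pi^E+(1-\xi)\Delta_n+o(1),$$
where the error vanishes with the mesh, uniformly in $\xi$. Lemma 3 completes the proof. ∎

### A.3 Proof of Theorem 3

From now on we use the grid $\{0,1/K,\dots,(K-1)/K\}$ with $K\ge 2$, and write $\hat v$ for $v$ rounded down to it. A *monotone rule* $w$ selects a winner at every profile of grid bids, in such a way that a winner who raises his bid still wins. Its *threshold price* is the lowest bid with which the winner would win. The *clearance sale* for $w$ is the following mechanism.

- If everyone bids, each receives $1/K$. With probability $1-1/K$, the object is sold according to $w$ at the threshold price. Otherwise a bidder and a grid price are drawn uniformly. He buys at that price if his bid is at least as high; if it is not, another bidder gets the object for free.
- If some but not all bid, each participant receives 1, and one of them gets the object for free.
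- If nobody bids, nothing happens.

There are finitely many clearance sales for each $K$, and all are separable. Assume that the catalog contains them, and put $\eta=(n+2)/K$.

**Claim 2.** *At every on-path public history $h$ with the object unsold, and for every monotone rule $w$, the seller's continuation revenue is at least*
$$\mathbb E[\text{threshold price of $w$ at }(\hat v_1,\dots,\hat v_n)\mid h]-\frac{n+1}K .$$

*Proof.* Let the seller offer the clearance sale at $h$. All probabilities below are conditional on this. Let $Z$ be the event that everyone abstains, and let $u_i$ be bidder $i$'s discounted payoff from later periods.

By bidding $\hat v_i$, bidder $i$ earns at least $1/K$, and at least 1 if his rivals all abstain. By abstaining he earns $u_i$ on $Z$ and zero otherwise. Integrating his optimality condition over the event that he abstains gives
$$\mathbb E[u_i\mathbf 1_Z]\ge\max\{\Pr(Z),\ \Pr(i\text{ abstains})/K\}.$$
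The event $Z$ is public. After it, total surplus is at most 1 and the seller can secure zero by staying idle. Hence $\sum_i\mathbb E[u_i\mathbf 1_Z]\le\Pr(Z)$. Since $n\ge2$, this forces $\Pr(Z)=0$. The displayed inequality then shows that nobody abstains.

The game therefore ends in this period. Bidding $\hat v_i$ is weakly optimal under threshold prices against any rival bids. The random price makes it strictly optimal whenever $v_i$ is not a multiple of $1/K$, which holds almost surely. The seller thus collects at least $1-1/K$ times the expected threshold price and pays $n/K$. ∎

**Proof of Lemma 4.** Let $w$ select the highest bid, breaking ties by index. Its threshold price is at least $v_{(2)}-1/K$. By Claim 2, the seller's continuation revenue at an on-path history $h$ in period $t$ is at least $\mathbb E[v_{(2)}\mid h]-\eta$. Bidders can secure zero, so it is at most $\mathbb E[\delta^{\tau-t}v_{(1)}\mid h]$. Averaging over $h$ gives (NR). Taking $K$ large makes $\eta$ arbitrarily small. ∎

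Let $\ell(y)=-(1-y)\ln(1-y)$, with $\ell(1)=0$. For $\kappa\ge0$ define
$$\Gamma_n(\kappa)=\mathbb E\Big[\max_{0\le y\le1}\big\{-y\varphi(v_{(1)})+\kappa\big(v_{(1)}\ell(y)-v_{(2)}y\big)\big\}\Big].$$

**Claim 3.** *$\overline S_n\le\Gamma_n(\kappa)/\Delta_n$ for every $\kappa\ge0$.*

*Proof.* Put $y=1-\delta^\tau$. Multiply (NR) by $(1-\delta)\delta^t$, sum over $t\ge1$, and move the sum inside the expectation. The coefficient of $v_{(1)}$ is $(1-\delta)\tau\delta^\tau$, or zero if $\tau=\infty$. This is at most $\ell(y)$ because $1-\delta\le-\ln\delta$. The coefficient of $\eta-v_{(2)}$ is $\delta y$. Hence
$$\mathbb E[v_{(1)}\ell(y)-v_{(2)}y]+\eta+1-\delta\ge0 .$$
Adding $\kappa$ times the left side to the right side of (1) gives $\Pi-\Pi^E\le\Gamma_n(\kappa)+\kappa(\eta+1-\delta)$. Let $K\to\infty$ and $\delta\to1$. ∎

**Proof of Part 1 of Theorem 3.** Theorem 2 gives $\underline S_n>0$. For the upper bound, note that $\Gamma_n(0)=\Delta_n$. At $\kappa=0$ the unique maximizer is $y=1$ if $v_{(1)}<r$ and $y=0$ if $v_{(1)}>r$. The difference quotients in $\kappa$ are bounded. So the envelope theorem and dominated convergence give
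$$\Gamma_n'(0+)=-\mathbb E\big[v_{(2)}\mathbf 1_{\{v_{(1)}<r\}}\big]<0 .$$
Apply Claim 3 with $\kappa$ small. ∎

**Proof of Part 2 of Theorem 3.** Write $s=\varphi'(r)$. The quantity $r-F^{-1}(F(r)e^{-x})$ equals $\lambda x+o(x)$ as $x\downarrow0$ and is at most $x/\min f$ for all $x\geq0$. Also, $|\varphi(v)|\le B|v-r|$ for some constant $B$. Conditional on $v_{(1)}<r$, we can write $F(v_{(1)})=F(r)Y^{1/n}$, so that $n(r-v_{(1)})\to\lambda\ln(1/Y)$. Dominated convergence gives
$$\Delta_n\sim\frac{s\lambda F(r)^n}{n}. \tag{3}$$

*Lower bound.* In the same way,
$$n(r-L_n(\theta))\to\lambda\,\mathbb E\Big[\ln\frac1Y+\ln\frac1W\Big]=\lambda\Big(2+\frac{\theta\ln\theta}{1-\theta}\Big).$$
Next, $r-\varphi_r(v)^+$ is at least $r-v$, and it equals $(2+o(1))(r-v)$ as $v\uparrow r$. So for each $\epsilon\in(0,1)$ there is $d>0$ such that, when $v_{(1)}<r$,
$$r-\max_i\varphi_r(v_i)^+\ge\min\{(2-\epsilon)(r-v_{(1)}),\,d\}.$$
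Fatou's lemma gives $\liminf n(r-M_n)\ge2\lambda$. Therefore
$$\liminf_n\ n(1-\theta)(L_n(\theta)-M_n)\ge-\lambda\theta\ln\theta .$$
Taking $\theta=1/e$ and using $M_n\le r$, we get $\liminf nb_n\ge\omega/e$. Theorem 2 gives the lower bound.

*Upper bound.* Set $\kappa=\chi s$ and $A=\kappa(v_{(1)}-v_{(2)})-\varphi(v_{(1)})$. The integrand of $\Gamma_n(\kappa)$ is bounded, so profiles with $v_{(1)}\le(a+r)/2$ contribute $o(F(r)^n/n^2)$. At the other profiles, $\ell(y)\le y-y^2/2$ bounds the integrand by $(A^+)^2/(2\kappa v_{(1)})$.

Substitute $v_{(1)}=r+\lambda x/n$ and $v_{(2)}=v_{(1)}-\lambda u/n$. The density of $(x,u)$, divided by $F(r)^n$, is
$$\frac{n(n-1)F(v_{(2)})^{n-2}f(v_{(1)})f(v_{(2)})\lambda^2}{n^2F(r)^n}\to e^{x-u}.$$
Moreover, $nA/\lambda\to\kappa u-sx$.

We now justify passing to the limit. By the choice of $\chi$ and compactness, there is $\kappa'>\kappa$ with $\varphi(v)\ge\kappa'(v-r)$ on $[r,1]$. If $v_{(1)}\ge r$, then
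$$A\le\kappa(r-v_{(2)})-(\kappa'-\kappa)(v_{(1)}-r).$$
If $v_{(1)}<r$, then $r-v_{(1)}\le r-v_{(2)}$. In both cases, $A>0$ implies that $v_{(2)}<r$, and that $|v_{(1)}-r|$ and $A$ are at most a constant times $r-v_{(2)}=\lambda(u-x)/n$. Since $f$ is bounded away from zero, we then also have $(F(v_{(2)})/F(r))^{n-2}\le e^{-c_1(u-x)}$ for $n\ge3$. The rescaled bound times the density ratio is thus dominated by
$$c_2(u-x)^2e^{-c_1(u-x)}\,\mathbf 1_{\{|x|\le c_3(u-x)\}}$$
for positive constants $c_1,c_2,c_3$. This function is integrable. Hence
$$\limsup_n\frac{n^2\Gamma_n(\kappa)}{\lambda^2F(r)^n}\le\int_0^\infty\!\!\int_{-\infty}^{\kappa u/s}\frac{(\kappa u-sx)^2}{2\kappa r}\,e^{x-u}\,dx\,du=\frac{s^2}{\kappa r(1-\kappa/s)}=\frac{s}{r\chi(1-\chi)}.$$
Combine this with (3) and Claim 3. ∎

### A.4 Proof of Theorem 4

Fix a separable catalog containing the clearance sales for some $K$, and fix an equilibrium. Consider an on-path public history $h$ at the start of period $t$, with the object unsold. Write $\mathbb E_h$ and $\Pr_h$ for conditioning on $h$, and put $y_t=1-\delta^{\tau-t}$.

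By separability, the bidders' private histories are independent given $h$. Each posterior value distribution has a density. We define Myerson's ironed virtual values for the rounded posteriors. For bidder $i$, let $q_k=\Pr_h(v_i\ge k/K)$ for $0\le k\le K$. Let $R_i$ be the least concave function on $[0,1]$ with $R_i(q_k)\ge q_kk/K$ for all $k$. For $v_i$ in a cell $[k/K,(k+1)/K)$ of positive probability, let the *score* $\psi_i$ be the slope of $R_i$ on $[q_{k+1},q_k]$.

Scores are nondecreasing in $v_i$. Since $0\le R_i(q)\le q$, we have $\psi_i\le1$ and $\mathbb E_h\psi_i=R_i(1)\ge0$. Concavity and $R_i(0)=0$ give, for every $p\in[0,1]$,
$$\mathbb E_h[\psi_i\mathbf 1_{\{v_i\ge p\}}]=R_i({\Pr}_h(v_i\ge p))\ge\hat p\,{\Pr}_h(v_i\ge p). \tag{4}$$
Let $\Psi=\max_i\psi_i$. The next claim compares the equilibrium with the best auction that always sells, a benchmark used by Bulow and Klemperer (1996).

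**Claim 4.** $\mathbb E_h[y_t\Psi]\le\eta$.

*Proof.* By independence, bidder $i$'s continuation payoff is almost surely a function $U_i$ of his value alone. This function is convex, nondecreasing and nonnegative. Its derivative is almost surely his discounted probability of winning. Write $U_i'(v)=\nu([a,v])$ for a measure $\nu$. His expected payment is
$$vU_i'(v)-U_i(v)\le\int_{[a,v]}p\,d\nu(p).$$
By Fubini's theorem and (4), its expectation is at most $\mathbb E_h[U_i'(v_i)(\psi_i+1/K)]$. The seller's continuation revenue is therefore at most $\mathbb E_h[(1-y_t)\Psi]+1/K$.

Now let $w$ select the highest score, breaking ties by index. Give each null cell the score of the nearest non-null cell below it, or $-\infty$ if there is none. This rule is monotone. Fix rival bids in non-null cells against which $i$ can win, and let $k/K$ be his threshold. Then cell $k$ is non-null. Either it is his lowest non-null cell, or his score rises strictly there. So $q_k$ is an endpoint or a kink of $R_i$, and $k$ is the largest index with that quantile. It follows that $R_i(q_k)=q_kk/K$.

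Bidder $i$'s expected threshold payment against these bids is thus $\mathbb E_h[\psi_i\mathbf 1_{\{v_i\ge k/K\}}]$. Averaging over rival bids and summing over $i$, the expected threshold price is $\mathbb E_h\Psi$. By Claim 2, continuation revenue is at least $\mathbb E_h\Psi-(n+1)/K$. Comparing the two bounds proves the claim. ∎

Fix $\bar v\in[a,1)$ with $\bar v>0$. Let $N$ be the number of bidders with $v_i\ge\bar v$, and set
$$c=\frac{\bar v}3,\qquad m=\Big\lceil\frac3c\ln\frac{108}{c^2}\Big\rceil,\qquad \zeta=\eta+1-\delta.$$

**Claim 5.** *If $n>2m$ and $K\ge1/c$, then*
$$\mathbb E[1-\delta^\tau]\le(1+2/c)\big(\Pr(N\le2m)^{1/4}+\zeta\big).$$

*Proof.* Let $J(h)=\zeta^4+\Pr_h(N\le2m)$. Along the public histories, frozen after a sale, this is a positive martingale $(J_t)$. Let $D$ be the supremum of $\mathbb E_h[y_t]/J(h)^{1/4}$ over on-path histories with the object unsold. Then $D\le1/\zeta<\infty$. We show that at each such history
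$$\frac{\mathbb E_h[y_t]}{J(h)^{1/4}}\le\frac{1+D}2+\frac1c. \tag{5}$$
This implies $D\le1+2/c$, and the claim follows at the initial history.

If $\mathbb E_hN<m$, Markov's inequality gives $J(h)\ge1/2$, and (5) is immediate. Assume from now on that $\mathbb E_hN\ge m$.

*Step 1: $\Psi$ is rarely small.* Since $\bar v$ rounds down to at least $2c$, (4) gives
$$\mathbb E_h[(\psi_i-c)\mathbf 1_{\{v_i\ge\bar v\}}]\ge c\,{\Pr}_h(v_i\ge\bar v).$$
As $\psi_i\le1$, it follows that $\Pr_h(\psi_i>c)\ge c\Pr_h(v_i\ge\bar v)$. By independence, $\Pr_h(\Psi\le c)\le e^{-cm}$. Markov's inequality for $1-\psi_i$ gives $\Pr_h(\psi_i<c-x)\le1/x$ for $x>0$. Since $n\ge3$,
$$\mathbb E_h\big[((c-\Psi)^+)^2\big]\le\int_0^\infty2x\min\{e^{-cm},x^{-3}\}\,dx=3e^{-cm/3}\le\frac{c^2}{36}.$$

*Step 2: the second moment of delay.* Write $y_t=\sum_{j=t+1}^\tau\pi_j$ with $\pi_j=(1-\delta)\delta^{j-t-1}$. The tail of this sum from $j$ onward is at most $1-\delta+y_j$, so
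$$y_t^2\le2\sum_{j>t}\pi_j\mathbf 1_{\{\tau\ge j\}}(1-\delta+y_j).$$
Condition the $j$th term on the public history at the start of period $j$. Using the definition of $D$ and $1-\delta\le J_j^{1/4}$, we obtain
$$\mathbb E_h[y_t^2]\le2(1+D)\,\mathbb E_h\Big[y_t\sup_{j\ge t}J_j^{1/4}\Big].$$
The maximal inequality $\Pr_h(\sup_{j\ge t}J_j\ge x)\le J(h)/x$ implies $\mathbb E_h[\sup_{j\ge t}J_j^{1/2}]\le2J(h)^{1/2}$. By Cauchy–Schwarz,
$$\mathbb E_h[y_t^2]^{1/2}\le3(1+D)J(h)^{1/4}.$$

*Step 3.* Claim 4, Cauchy–Schwarz, and Steps 1 and 2 give
$$c\,\mathbb E_h[y_t]\le\mathbb E_h[y_t(c-\Psi)^+]+\eta\le\frac c2(1+D)J(h)^{1/4}+J(h)^{1/4}.$$
This is (5). ∎

**Proof of Theorem 4.** By (1) and Claim 2, every equilibrium revenue satisfies
$$-\eta\le\Pi-\Pi^E\le|\varphi(a)|\,\mathbb E[1-\delta^\tau].$$

For part 2, take $\bar v=a$ and $n_0=2m+1$. Then $N=n>2m$, so Claim 5 gives $\mathbb E[1-\delta^\tau]\le(1+2/c)\zeta$. This vanishes as $K\to\infty$ and $\delta\to1$.

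For part 1, take any $\bar v\in(a,1)$. Then $\Pr(N\le2m)\le n^{2m}F(\bar v)^{n-2m}$. Letting $K\to\infty$ and $\delta\to1$ in Claim 5 and using (3), we get
$$\limsup_n\big(\overline S_n^{\,\mathrm{sep}}\big)^{1/n}\le\frac{F(\bar v)^{1/4}}{F(r)} .$$
The right side tends to zero as $\bar v\downarrow a$. ∎
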